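# Tight running times for total weighted completion time: an approximation scheme subexponential in $1/\epsilon$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $P||\sum_j w_jC_j$, the problem of scheduling weighted jobs on $m$ identical machines so as to minimize the total weighted completion time. Chen, Tao and Verschae showed that $\ell_q$-norm load balancing has an approximation scheme that is subexponential in $1/\epsilon$, and they raised the same question for this problem.

We answer it. We give a deterministic $(1+\epsilon)$-approximation that runs in time $2^{\tilde O(\sqrt{1/\epsilon})}+|I|^{O(1)}$, where $|I|$ is the input length, for arbitrary weights, processing times and $m$. The exponent $1/2$ is optimal under the Satisfiability Hypothesis. Under the same hypothesis, adding release dates raises the exponent to at least $1$.

The algorithm represents jobs as arcs in a planar picture of the schedule, and it requires the ends of consecutive arcs to agree only in their low-degree moments. Our main technical result rounds such a picture to a schedule. The loss is quadratic in the resolution of the picture, however many jobs share a machine.

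**Keywords:** Polynomial Time Approximation Scheme, Scheduling, Total Weighted Completion Time.

## 1 Introduction

An instance $I$ consists of $m$ identical machines and $n$ jobs. Job $j$ has a size $p_j$ and a weight $w_j$, both positive integers. Each job must run without interruption on one machine, and the goal is to minimize $\sum_j w_jC_j$, where $C_j$ is the completion time of $j$. By Smith's rule [18], each machine should run its jobs in nonincreasing order of the ratios $\rho_j=w_j/p_j$. Choosing the assignment is strongly NP-hard.

Skutella and Woeginger [17] gave the first polynomial time approximation scheme (PTAS) for this problem, and the first for any strongly NP-hard min-sum scheduling problem. Their scheme and its successors [1, 8] round the data to powers of $1+\epsilon$, and their dependence on $1/\epsilon$ is at least exponential. We know of no earlier scheme with dependence even $2^{\tilde O(1/\epsilon)}$.

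When $w_j=p_j$ for all $j$, the problem amounts to minimizing the sum of the squared machine loads. For that objective, and for all sums of $q$-th powers of loads, Chen, Tao and Verschae [6] obtained a scheme with dependence $2^{\tilde O(\sqrt{1/\epsilon})}$ and an almost matching lower bound. They left general weights as an open problem.

**Contribution Overview.** We show that arbitrary weights do not change the exponent. The problem has a deterministic PTAS with running time
$$2^{O(\epsilon^{-1/2}\log^6(1/\epsilon))}+|I|^{O(1)}$$
(Theorem 1). This contains the case $q=2$ of [6], up to logarithmic factors in the exponent. Their reduction shows that the power $\epsilon^{-1/2}$ cannot be lowered. We also deduce from it that release dates rule out every dependence $2^{O(\epsilon^{-1+\alpha})}$ with $\alpha>0$ (Theorem 2). Both lower bounds assume the Satisfiability Hypothesis, stated in Section 3.

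**Technical Contribution.** Let $\delta\approx\sqrt\epsilon$. The scheme of [6] groups jobs by size at resolution $\delta$, and a cancellation of first-order terms keeps the error at $O(\delta^2)$. A weighted job has two parameters, so the same resolution gives about $1/\epsilon$ groups and no subexponential bound.

We instead discretize the positions *between* jobs. Give such a position the coordinates $(t,W)$, where $t$ is the time and $W$ is the weight still waiting on that machine. In an optimal schedule, all these points lie on one monotone curve. At any one scale, the curve meets only $O(1/\delta)$ boxes of side $\delta$. Jobs become arcs between boxes, and a schedule becomes a flow.

The difficulty is to reconnect the arcs that meet in a box. Connecting them at random loses about $\delta^2$ per job. This is too much, because a machine may hold $1/\delta$ jobs even after preprocessing. We reduce the loss to $\tilde O(\delta^2)$ per *machine* in three steps.

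1. At each box, the incoming and outgoing points must agree in polylogarithmically many moments. A dynamic program can enforce this.
2. Agreement of moments lets us translate the arcs so that the two point sets nearly coincide at every finer scale (Lemma 8).
3. An energy inequality shows that the remaining mismatches do not accumulate along the machines (Lemma 7).

**Related Work.** Sahni [15] gave a fully polynomial scheme for fixed $m$. Before [17], the best ratio for general $m$ was the $(1+\sqrt2)/2$ of Kawaguchi and Kyan [11]. Afrati et al. [1] handled release dates, and Epstein and Levin [8] gave efficient schemes for related machines. For the makespan, Chen, Jansen and Zhang [5] showed that the exponent of $1/\epsilon$ is essentially at least $1$; see Jansen [9] for recent algorithms.

We borrow several ideas. The aim of keeping only second-order errors comes from [6]. Flows on a time axis are used in exact methods for this problem [12]. The fact that matching moments makes smoothed distributions close has been used to construct sparse covers [7]. Comparing two measures through a common mean-preserving spread is the viewpoint of Bołbotowski and Bouchitté [4] on the Zolotarev distance. Lemma 8 solves a sequence of shrinking linear programs in the manner of Karmarkar and Karp [10]. The exchange arguments in Lemma 2, and the algorithms for very small and very large $m$, use standard techniques.

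## 2 Approximation schemes

We may assume $2\le m\le n$. Write $L=\lceil\log_2 m\rceil$.

**Theorem 1.** *For $0<\epsilon\le 1/4$, the problem $P||\sum_j w_jC_j$ has a deterministic $(1+\epsilon)$-approximation with running time $2^{O(\epsilon^{-1/2}\log^6(1/\epsilon))}+|I|^{O(1)}$. It combines three $(1+O(\epsilon))$-approximation algorithms:*

- *AL$_1$ runs in time $(m/\epsilon)^{O(m)}|I|^{O(1)}$.*
- *AL$_2$ applies when $m\ge 2L^2/\sqrt\epsilon$ and runs in time $2^{O(L^6/\sqrt\epsilon)}|I|^{O(1)}$.*
- *AL$_3$ applies when $m\ge C\epsilon^{-1}\log^2(|I|/\epsilon)$, for an absolute constant $C$, and runs in time $(|I|/\epsilon)^{O(1)}$.*

To obtain the overall bound, use AL$_3$ if it applies, otherwise AL$_2$ if it applies, and otherwise AL$_1$. When AL$_1$ is used, $m=O(\epsilon^{-1/2}\log^2(1/\epsilon))$, which is small enough. When AL$_2$ is used, there are two cases.

- If $\log|I|\le 1/\epsilon$, then $L=O(\log(1/\epsilon))$.
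- Otherwise $L=O(\log\log|I|)$ and $L^6/\sqrt\epsilon=O(\log|I|)$, so the time is polynomial.

Finally, use $ab\le a^2+b^2$ to turn the product into a sum, and rescale $\epsilon$ by a constant.

This section presents AL$_2$, which is the main algorithm. The other two are in Appendix A.

**Classes and units.** Scale the weights so that all $\rho_j<1$, and put $\lambda_r=16^{-r}$. *Class* $r$ consists of the jobs with $\lambda_r\le\rho_j<16\lambda_r$. The classes are numbered $1,\dots,R$, where $R=O(|I|)$; some may be empty. Let $P_r$ be the total size of class $r$. For $0\le r\le R$, let $T_r$ be the least integer power of two with
$$T_r\ \ge\ \max_{s}\ 4^{r-s}\,2^{-|r-s|}\,P_s/m .$$
This is the unit of time at *level* $r$. The units of weight and cost are $\Omega_r=\lambda_rT_r$ and $U_r=T_r\Omega_r$. Put $U=\sum_rU_r$.

**Lemma 1.**

*(a) The ratios $T_{r+1}/T_r$ and $\Omega_r/\Omega_{r+1}$ lie in $[2,8]$.*

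*(b) Class $r$ has size at most $mT_r$ and weight at most $16m\Omega_r$. The classes up to $r$ have total size at most $2mT_r$. The classes after $r$ have total weight at most $16m\Omega_r$.*

*(c) $mU\le 14\,\mathrm{OPT}$.*

*Proof.* Increasing $r$ by one multiplies each term of the maximum by $2$ or $8$, which gives (a). Part (b) follows from the term $s=r$ and from (a).

Let $P_{is}$ be the size of class $s$ on machine $i$ in an optimal schedule. These jobs cost at least $\lambda_sP_{is}^2/2$, so
$$\mathrm{OPT}\ \ge\ \frac12\sum_{i,s}\lambda_sP_{is}^2\ \ge\ \frac m2\sum_s\lambda_s(P_s/m)^2. \tag{1}$$
On the other hand, $U\le4\sum_{r,s}4^{-|r-s|}\lambda_s(P_s/m)^2\le\frac{20}{3}\sum_s\lambda_s(P_s/m)^2$. ∎

A *cut* of a schedule is a position on a machine before, between or after its jobs. Its *point* is $(t,W)$, where $t$ is the total size before the cut and $W$ is the total weight after it.

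**Lemma 2.** *Every optimal schedule has the following properties.*

*(a) If a job of class $r$ starts at time $t$ and is followed by weight $W$ on its machine, then $t\le18T_r$ and $W\le48\Omega_r$.*

*(b) If any set of cuts is sorted by increasing $t-W$, then $t$ is nondecreasing and $W$ is nonincreasing.*

*Proof.* (a) Removing the job $j$ saves $w_j(t+p_j)+p_jW$. Reinsert it on a uniformly random machine, directly after the classes up to $r$. By Lemma 1(b), the expected cost of doing so is at most $w_j(2T_r+p_j)+16p_j\Omega_r$. Optimality gives $\rho_jt+W\le2\rho_jT_r+16\Omega_r$, and both bounds follow.

(b) Suppose that two cuts have $t<t'$ and $W<W'$. They lie on different machines, and exchanging the jobs after them lowers the cost by $(t'-t)(W'-W)>0$. Hence there is no such pair, which implies the claim. ∎

We also glue small jobs together. This is customary [2], but we need a second-order bound on the error. The proof is in Appendix A.2.

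**Lemma 3.** *Let $0<\sigma\le1/2$. In polynomial time, $I$ can be transformed into an instance with the same values $P_r$ in which all but at most one job of each class $r$ are larger than $\sigma T_r$. In particular, each class has at most $m/\sigma+1$ jobs. For $\gamma=O(1)$, a $(1+\gamma)$-approximation for the new instance yields a schedule for $I$ with ratio*
$$1+O\big(\gamma+\sigma/m+\sigma^2\log^4(m/\sigma)\big).$$

### 2.1 Algorithm 2

**Lemma 4.** *Let $k$ be a power of two with $2\le k\le m$. For an instance preprocessed by Lemma 3 with $\sigma=1/k$, a $(1+O(L/k^2))$-approximation can be computed in time $2^{O(kL^4)}|I|^{O(1)}$.*

Algorithm AL$_2$ takes $k$ to be the least power of two that is at least $L^2/\sqrt\epsilon$. Lemmas 3 and 4 then give a total relative error of $O(L^4/k^2)=O(\epsilon)$.

The rest of this section proves Lemma 4, and OPT refers to the preprocessed instance. Set
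$$\delta=1/k,\qquad N=3m^2,\qquad \theta=2^{-4L-4},\qquad h=\lceil\log_2(4N)\rceil .$$
Note that $N\theta\le\delta^2/4$ and $h=O(L)$.

We write $t(x)$ and $W(x)$ for the coordinates of a point $x$. Its *normalized* coordinates at level $r$ are $t(x)/T_r$ and $W(x)/\Omega_r$. At a node of level $r$, distances and variances are always measured in these coordinates, and $|\cdot|$ is the Euclidean norm. A point is *admissible* at level $r$ if both normalized coordinates lie in $\theta\mathbb Z\cap[0,50m]$.

**Networks.** A *network* is an acyclic directed multigraph with the following data.

- A source has $m$ outgoing arcs and a sink has $m$ incoming arcs. All other nodes are *internal* and have equal in-degree and out-degree.
- Each node $v$ has a level $r(v)$, and levels do not decrease along arcs.
- Each arc $e$ has a tail point $a_e$ and a head point $b_e$ in $\mathbb R^2$. Its size $p_e=t(b_e)-t(a_e)$ and its weight $w_e=W(a_e)-W(b_e)$ are nonnegative.
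- Arcs leaving the source have $t(a_e)=0$. Arcs entering the sink have $W(b_e)=0$.

The *in-points* of a node are the head points of its incoming arcs, and its *out-points* are the tail points of its outgoing arcs. Both are multisets. The *nominal cost* of the network is $\sum_e w_e\,t(b_e)$.

A decomposition into $m$ source–sink paths is a schedule of the arcs, viewed as jobs. Its cost can differ from the nominal cost, because the end of an arc need not coincide with the start of its successor.

**Sketches.** A *sketch* is a network whose nodes are arranged in layers
$$\mathcal B_0,\ \mathcal I_1,\ \mathcal B_1,\ \dots,\ \mathcal I_R,\ \mathcal B_R .$$
The layers with index $r$ have level $r$. Layer $\mathcal B_0$ is the source and $\mathcal B_R$ is the sink. Every other *boundary layer* $\mathcal B_r$ has $K=\lceil2\log_{1+\delta}(1+16m)\rceil+1=O(kL)$ nodes. Every *inner layer* $\mathcal I_r$ has $134k$ linearly ordered nodes. Nodes may be isolated.

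Each internal node $v$ has a *center* $c_v$. The center, in-points and out-points of a node must be admissible at its level. We require three further conditions.

- **(S1)** Every arc has a class $r$, and it goes from a node of $\mathcal B_{r-1}\cup\mathcal I_r$ to a later node of $\mathcal I_r\cup\mathcal B_r$. For each job $j$ of class $r$, there is one arc $e$ of class $r$, with $p_e\ge p_j$ and $w_e\ge w_j$. Each class has at most $m$ further *idle* arcs.
- **(S2)** At each internal boundary node, the in-points and out-points have the same sum.
- **(S3)** At each inner node, all points are within $\delta$ of the center in both normalized coordinates. Every polynomial of degree at most $2h$ in each coordinate has the same sum over the in-points as over the out-points.

Each class has at most $mk+1+m\le N$ arcs. Exactly $m$ arcs of class $r$ leave $\mathcal B_{r-1}$, and exactly $m$ enter $\mathcal B_r$.

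The *value* of a sketch is its nominal cost plus $2\Pi$, where
$$\Pi=\sum_{v}U_{r(v)}\sum_{x}|x-c_v|^2 .$$
Here $v$ ranges over the internal boundary nodes, and $x$ over the in-points and out-points of $v$.

The algorithm computes a sketch of minimum value and rounds it to a schedule.

### 2.2 Finding a good sketch

**Lemma 5.** *Some sketch has value at most $(1+O(\delta^2))\mathrm{OPT}$.*

*Proof.* Take an optimal schedule. Whenever a machine has no job of some class, insert an idle job of size and weight zero in its place. A cut between two jobs of class $r$ belongs to layer $\mathcal I_r$. On each machine, the cut that separates the classes up to $r$ from the later ones belongs to layer $\mathcal B_r$. Each job becomes an arc between its two cuts.

*Points.* Traverse each machine forward, starting with $\hat t=0$. At each cut, add the size of the preceding job to $\hat t$, and round up to a multiple of $\theta T_r$, where $r$ is the level of the cut. Define $\hat W$ in the same way backward, using the weights and multiples of $\theta\Omega_r$. Both arcs at a cut use the point $(\hat t,\hat W)$.

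By Lemma 1(a), each normalized coordinate exceeds its true value by at most $2N\theta\le\delta^2/2$. The points are admissible by Lemmas 1(b) and 2(a). We will form the nodes as groups of cuts. The in-points and out-points of a node are then the same multiset, so all equations in (S2) and (S3) hold.

For the arc $e$ of a job $j$ of class $r$, we have
$$w_e\le w_j+8\theta\Omega_r,\qquad t(b_e)\le C_j+\delta^2T_r\le3mT_r .$$
The nominal cost of class $r$ therefore exceeds its true cost by at most $16m\delta^2U_r+24mN\theta U_r$. The total excess is $O(\delta^2mU)=O(\delta^2\mathrm{OPT})$.

*Inner nodes.* Sort the cuts of $\mathcal I_r$ by their true values $t-W$. Start a new group whenever $\lfloor2kt/T_r\rfloor$ or $\lfloor2kW/\Omega_r\rfloor$ changes. By Lemma 2, this gives at most $132k+1$ groups.

A job larger than $\delta T_r$ with both cuts in $\mathcal I_r$ goes from one group to a strictly later one. At most one job of the class is not that large, and one extra split separates its cuts if necessary. Use the rounded point of any member of a group as its center. The distance bound in (S3) holds because $\delta/2+\delta^2/2\le\delta$.

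*Boundary nodes.* For $0<r<R$, sort the cuts of $\mathcal B_r$ in the same way. Start a new group whenever $\lfloor\log_{1+\delta}(1+t/T_r)\rfloor$ or $\lfloor\log_{1+\delta}(1+W/\Omega_r)\rfloor$ changes. There are at most $K$ groups, and we choose centers as before.

Let $(t_{ir},W_{ir})$ be the true point of the cut of machine $i$ in $\mathcal B_r$. Its contribution to $\Pi$ is
$$O(\delta^2)\,\big(U_r+\lambda_rt_{ir}^2+W_{ir}^2/\lambda_r\big).$$
With $q_{is}=\sqrt{\lambda_s}P_{is}$, we have
$$\sqrt{\lambda_r}\,t_{ir}=\sum_{s\le r}4^{s-r}q_{is},\qquad \frac{W_{ir}}{\sqrt{\lambda_r}}\le16\sum_{s>r}4^{r-s}q_{is}.$$
Young's convolution inequality and (1) give $\Pi=O(\delta^2)\big(mU+\sum_{i,s}q_{is}^2\big)=O(\delta^2\mathrm{OPT})$. ∎

**Lemma 6.** *A sketch of minimum value can be found in time $2^{O(kL^4)}|I|^{O(1)}$.*

*Proof.* An *interface* of a boundary layer lists, for each node, the center, the in-degree and the sum of the in-points. For the source and the sink, it only prescribes degree $m$. A layer has $m^{O(K)}=2^{O(kL^2)}$ interfaces.

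Fix the interfaces of $\mathcal B_{r-1}$ and $\mathcal B_r$ and the centers of $\mathcal I_r$. Place the arcs of class $r$ one at a time, where each of the $m$ possible idle arcs may be skipped. An arc has $m^{O(1)}$ placements, and its contribution to the value depends only on its placement and the centers.

The state records the partial degrees and sums at the two boundary layers. For each inner node, it also records the partial differences between incoming and outgoing moments, for the $(2h+1)^2$ monomials in (S3). Measured from the center in steps of $\theta$, each difference is an integer of absolute value at most $N\theta^{-4h}$. It thus has $O(L^2)$ bits, and there are $2^{O(kL^4)}$ states.

Dynamic programming finds the cheapest placement of class $r$ that matches both interfaces and makes all differences zero. Different classes interact only through the interfaces. A shortest path computation over the interfaces of $\mathcal B_0,\dots,\mathcal B_R$ finishes the proof. ∎

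### 2.3 From balanced networks to schedules

A *spread* of a point $x$ is a finitely supported probability distribution with mean $x$. A *balancing* of a node chooses a spread for each in-point and each out-point, so that the sum of the incoming spreads equals the sum of the outgoing spreads. Its *variance* is the sum of the variances of all these spreads. If mass is spread in several successive steps, the variances of the steps add.

We use one simple construction twice.

**Observation 1.** *Let $\mu$ and $\nu$ be finitely supported measures with the same total mass and the same barycenter $\bar z$. They can be spread to a common measure with total variance $\int|x-\bar z|^2\,d(\mu+\nu)$. This is at most $\int|x-c|^2\,d(\mu+\nu)$ for every $c$.*

To see this, displace each point of $\mu$ by $Y-\bar z$, where $Y$ is drawn from the normalization of $\nu$, and do the same with the roles reversed.

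The next lemma holds for every network. Its bound does not depend on the lengths of the paths.

**Lemma 7.** *Suppose that each internal node $v$ of a network is given a balancing of variance $V_v$. In polynomial time, we can find a path decomposition whose cost as a schedule is at most*
$$\sum_ew_e\,t(b_e)+2\sum_vU_{r(v)}V_v .$$

*Proof.* At an internal node $v$, let $\mu_e$ be the spreads for the incoming arcs $e$, and let $\nu_f$ be those for the outgoing arcs $f$. Let $\mu$ be their common sum. For $z$ in the support of $\mu$, define
$$\pi(e,z,f)=\frac{\mu_e(z)\,\nu_f(z)}{\mu(z)},\qquad X_v(e,f)=\sum_z\pi(e,z,f).$$
The matrix $X_v$ is doubly stochastic. Independently at each node, match incoming to outgoing arcs by a random perfect matching with marginals $X_v$. Since the network is acyclic, this produces $m$ paths.

Write the expected start time of arc $e$ as $t(a_e)+d_e$. Then $d_e=0$ for the arcs leaving the source, and the expected cost is the nominal cost plus $\sum_ew_ed_e$.

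Fix $v$, put $\lambda=\lambda_{r(v)}$, and let $[\,\cdot\,]$ denote summation weighted by $\pi$. In the original, unnormalized coordinates, define
$$\xi=t(b_e)-t(z),\qquad\omega=W(b_e)-W(z),\qquad\omega'=W(z)-W(a_f).$$
Because spreads preserve means, every function $\phi$ of a single arc satisfies
$$[\xi\,\phi(e)]=[\omega\,\phi(e)]=[\omega'\phi(f)]=0. \tag{2}$$

The completion time of $e$ is determined by the matchings at nodes before $v$. Hence
$$t(a_f)+d_f=\sum_eX_v(e,f)\,\big(t(b_e)+d_e\big).$$
Given $f$, the mean of $t(z)$ is $t(a_f)$. It follows that
$$[(d_f-d_e-\xi)\,\phi(f)]=0\qquad\text{for every }\phi. \tag{3}$$

*An energy inequality.* Let $G_v=[(d_f-d_e)^2]$. Apply (3) with $\phi(f)=d_f$, and then (2):
$$[(d_f-d_e)d_f]=[\xi d_f]=[\xi(d_f-d_e)]\le[\xi^2]+G_v/4 .$$
The left side equals $\frac12\big(\sum_fd_f^2-\sum_ed_e^2+G_v\big)$. Therefore
$$\sum_fd_f^2-\sum_ed_e^2+G_v/2\le2[\xi^2].$$
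Multiply by $\lambda_{r(v)}$ and sum over the internal nodes. The terms $d^2$ have a nonnegative total, because $\lambda_{r(v)}$ does not increase along arcs and $d=0$ on the source arcs. Thus
$$\sum_v\lambda_{r(v)}G_v\le4\sum_v\lambda_{r(v)}[\xi^2]_v. \tag{4}$$

*The excess cost.* Substitute $w_e=W(a_e)-W(b_e)$ and collect terms by node. The source and the sink contribute nothing, so
$$\sum_ew_ed_e=\sum_v\big[W(a_f)d_f-W(b_e)d_e\big]_v .$$
By (3), we may replace $d_f$ by $d_e+\xi$ in the first product. Now use $W(a_f)=W(b_e)-\omega-\omega'$ and (2). The term of $v$ becomes
$$[\omega'(d_f-d_e)]-[(\omega+\omega')\xi]\ \le\ \frac{\lambda G_v}{4}+\lambda[\xi^2]+\frac{[\omega^2]}{2\lambda}+\frac{3[\omega'^2]}{2\lambda}.$$
Together with (4), this yields
$$\sum_ew_ed_e\le2\sum_v\Big(\lambda_{r(v)}[\xi^2]_v+\frac{[\omega^2+\omega'^2]_v}{\lambda_{r(v)}}\Big)\le2\sum_vU_{r(v)}V_v .$$
The last step uses $\lambda_r=U_r/T_r^2$ and $1/\lambda_r=U_r/\Omega_r^2$.

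*Derandomization.* The expected cost can be computed by the recursion for start times, and it is affine in each matrix $X_v$ separately. Replace the matrices one at a time by the best permutation matrix, found by minimum-cost matching. The expected cost never increases. ∎

### 2.4 Balancing a sketch

Call an arc *free* if both of its ends are inner nodes. To *translate* an arc is to add the same vector to its two points. This preserves its size and weight.

**Lemma 8.** *Given a sketch and an inner layer $\mathcal I_r$, we can translate the free arcs of class $r$ without increasing the nominal cost, so that the nodes of $\mathcal I_r$ have balancings of total variance $O(\delta^2(m+kL))$. The translations and balancings can be computed in polynomial time.*

*Proof.* We work in the normalized coordinates of level $r$.

*Step 1: fractional translations.* Let $\kappa$ be the distribution on $\theta\mathbb Z^2\cap[-8\delta,8\delta]^2$ with
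$$\kappa(g)\ \propto\ (64\delta^2-g_1^2)^h\,(64\delta^2-g_2^2)^h .$$
It has mean zero. Compare the values with $|g_1|>6\delta$ to those with $|g_1|\le2\delta$, which are at least as numerous. This shows $\Pr(|g_1|>6\delta)\le(28/60)^h\le2^{-h}$, and the same holds for $g_2$.

Let $y=(y_e)$ assign a distribution of translations to every free arc, and put $y_e=\kappa$ for all other arcs. For $v\in\mathcal I_r$, define the signed measure
$$\Delta_v(y)=\sum_{e\text{ into }v}(b_e+y_e)\ -\sum_{f\text{ out of }v}(a_f+y_f),$$
where $x+y_e$ denotes the distribution $y_e$ shifted by $x$.

Let $\bar y$ use $\kappa$ for every arc. Consider a lattice point $u$ within $7\delta$ of $c_v$ in both coordinates. For the points $x$ at $v$, the number $\kappa(u-x)$ is given by one polynomial in $x$, of degree $2h$ in each coordinate. By (S3), $\Delta_v(\bar y)$ vanishes at $u$.

Each of the at most $2N$ arc ends puts mass at most $2^{1-h}$ outside this region. Hence
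$$\sum_v\|\Delta_v(\bar y)\|_1\le4N2^{-h}\le1. \tag{5}$$
By (S3) again, each $\Delta_v(\bar y)$ has zero total mass and zero first moment.

*Step 2: one translation per arc.* Let $S_v=c_v+[-16\delta,16\delta]^2$. For $0\le\ell\le\ell^*$, subdivide $S_v$ by the grid of mesh $s_\ell=32\delta\,2^{-\ell}$, where $s_{\ell^*}=\theta$. Then $\ell^*=O(L)$.

Let $H_\ell$ be the linear operator that distributes each point mass over the corners of its cell by bilinear interpolation. This is a spread with variance at most $s_\ell^2/2$ per unit of mass. The grids are nested, so $H_\ell H_{\ell+1}=H_\ell$. The $\ell$-th grids of all nodes have $M_\ell=134k(2^\ell+1)^2$ points in total.

Start with $y^{\ell^*+1}=\bar y$. For $\ell=\ell^*,\dots,0$, let $y^\ell$ be an optimal vertex of the following linear program. Its variables are distributions $y_e$ for the free arcs, where $y_e$ is supported within the support of $y_e^{\ell+1}$:
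$$\min\ \sum_{e\text{ free}}w_e\,\mathbb E_{g\sim y_e}[g_1]\qquad\text{subject to}\qquad H_\ell\Delta_v(y)=H_\ell\Delta_v(\bar y)\quad\text{for all }v\in\mathcal I_r .$$
The previous solution $y^{\ell+1}$ is feasible, so the objective never exceeds its initial value $0$. There are $M_\ell$ equations besides the normalizations. Therefore at most $M_\ell$ free arcs have a distribution in $y^\ell$ that is not a point mass. A point mass is never changed again.

Finally, translate each free arc by the mean of $y^0_e$. The nominal cost changes by $T_r$ times the last objective value, so it does not increase.

Let $\Delta_v^*$ be the signed measure for these final translations, with $\kappa$ still used for the other arcs. The final translations differ from $y^\ell$ on at most $M_\ell$ arcs. Each such arc affects two probability measures, so (5) gives
$$\sum_v\|H_\ell\Delta_v^*\|_1\le1+4M_\ell\qquad(0\le\ell\le\ell^*). \tag{6}$$
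Total mass and first moment are preserved by $H_0$, and by replacing a distribution with its mean. Hence each $\Delta_v^*$ has zero mass and zero first moment.

*Step 3: the balancings.* First spread by $\kappa$ the inner ends of the arcs that are not free. There are at most $2m$ such ends, so the variance is $O(m\delta^2)$. The incoming mass minus the outgoing mass at $v$ is now $\Delta_v^*$. Next apply $H_{\ell^*}$ to all the mass. This adds variance at most $N\theta^2\le\delta^2$.

Now proceed for $\ell=\ell^*,\dots,0$. At each point of the $\ell$-th grid, freeze equal amounts of active incoming and outgoing mass, as much as possible. On each side, take the frozen mass proportionally from the arcs present there. The mass that remains active consists of the positive and negative parts of $H_\ell\Delta_v^*$.

- If $\ell>0$, apply $H_{\ell-1}$ to the active mass. By (6), this adds variance at most $(1+4M_\ell)s_{\ell-1}^2/2=O(k\delta^2)$ over the whole layer.
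- If $\ell=0$, the two active measures at $v$ lie in $S_v$ and have the same mass and first moment. Observation 1 makes them equal. By (6), this also adds variance $O(k\delta^2)$ over the whole layer.

At the end, the incoming and outgoing measures agree at every node, and every step has preserved the mean of each arc end. The total variance is $O(\delta^2(m+k\ell^*))$. All supports have size $m^{O(1)}$. ∎

**Proof of Lemma 4.** Compute a sketch of minimum value by Lemma 6, and apply Lemma 8 to every inner layer. The points at boundary nodes do not move. By (S2) and Observation 1, the internal boundary nodes have balancings with $\sum_vU_{r(v)}V_v\le\Pi$.

Lemma 7 now gives a schedule of the arcs. Its cost exceeds the value of the sketch by at most
$$O(\delta^2(m+kL))\,U=O(L\delta^2\,\mathrm{OPT}),$$
where we used $k\le m$ and Lemma 1(c). Delete the idle arcs and replace every other arc by its job. By (S1), this does not increase the cost. Lemma 5 completes the proof. ∎

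## 3 Lower Bound

The lower bound in [6] is stated under the exponential time hypothesis, which recent preprints claim to refute. Following [9, 13], we use the weaker *Satisfiability Hypothesis* (SH) of Stearns and Hunt [19], which those claims do not contradict. It says that, for every $\alpha>0$, no algorithm decides 3SAT formulas with $S$ variables and clauses in total in time $2^{O(S^{1-\alpha})}$.

**Theorem 2.** *Assume SH, and let $\alpha>0$ be a constant.*

*(a) $P||\sum_jw_jC_j$ has no PTAS with running time $2^{O((1/\epsilon)^{1/2-\alpha})}+|I|^{O(1)}$.*

*(b) With release dates, there is no PTAS with running time $2^{O((1/\epsilon)^{1-\alpha})}+|I|^{O(1)}$.*

Part (a) is essentially the case $q=2$ of [6]. We derive both parts from their chain of polynomial-time reductions, which starts with the PCP of Moshkovitz and Raz [14].

**Lemma 9** ([6, Sections 3.1 and 3.2]). *There is a constant $c>0$ such that the following holds for every constant $\gamma>0$. A 3SAT formula of size $S$ can be transformed in polynomial time into numbers $n_0\le S^{1+o(1)}$ and $m,Q\le n_0^{1+o(1)}$, together with jobs of half-integral sizes and total size $mQ$, such that:*

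- *If the formula is satisfiable, some assignment to $m$ machines gives load $Q\pm1$ to at most $\gamma n_0$ machines and load $Q$ to all others.*
- *Otherwise, every assignment has at least $cn_0$ machines whose load differs from $Q$ by at least $1/2$.*

**Proof of Theorem 2.** Take $\gamma=c/16$ and put $w_j=p_j$. Doubling all numbers makes them integral and does not affect approximation ratios. Let $\Lambda_i$ be the total size of these jobs on machine $i$.

(a) A schedule without idle time has cost
$$\frac12\sum_jp_j^2+\frac12mQ^2+\frac12\sum_i(\Lambda_i-Q)^2 .$$
For a satisfiable formula, the last term can be made at most $cn_0/32$, with total cost $O(mQ^2)$. Otherwise that term is always at least $cn_0/8$. A PTAS separates the two cases with $1/\epsilon=O(mQ^2/n_0)\le S^{2+o(1)}$. The stated running time would contradict SH.

(b) Release the jobs above at time $0$. Add $m$ jobs whose size, weight and release date all equal $Q$. Let $u(t)$ be the number of busy machines at time $t$. Since weights equal sizes, the cost is $\frac12\sum_jp_j^2+\int t\,u(t)\,dt$. As $\int u=2mQ$, this equals a constant plus
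$$E=\int_0^\infty(t-2Q)\big(u(t)-m\mathbf 1_{[0,2Q]}(t)\big)\,dt ,$$
and the integrand is nonnegative.

Machine $i$ is idle for at least $Q-\Lambda_i$ time units in $[0,Q]$. For an unsatisfiable formula, therefore,
$$E\ \ge\ Q\sum_i(Q-\Lambda_i)^+=\frac Q2\sum_i|\Lambda_i-Q|\ \ge\ \frac{cn_0Q}{4}.$$
For a satisfiable formula, take the assignment of Lemma 9 and start one new job on each machine $i$ at time $\max(Q,\Lambda_i)$. Each machine with $\Lambda_i\ne Q$ adds at most $Q+1\le2Q$ to $E$. Thus $E\le cn_0Q/8$, and the total cost is $O(mQ^2)$.

A PTAS separates the two cases with $1/\epsilon=O(mQ/n_0)\le S^{1+o(1)}$. The stated running time would again contradict SH. ∎

## A Omitted Proofs in Section 2

### A.1 Two standard tools

Associate with job $j$ the function $v_j=p_j\mathbf 1_{[0,\rho_j]}$ in $L^2(0,\infty)$. Then $\langle v_j,v_{j'}\rangle=p_jp_{j'}\min(\rho_j,\rho_{j'})$. Running a set $J$ of jobs on one machine in Smith's order therefore costs
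$$\operatorname{cost}(J)=\frac12\Big\|\sum_{j\in J}v_j\Big\|^2+\frac12\sum_{j\in J}\|v_j\|^2. \tag{7}$$
This is the convex quadratic form of the objective used in [16].

The second tool is a variant of the Beck–Fiala theorem [3].

**Lemma 10.** *Suppose that each of finitely many items has a probability distribution on a finite set of options. Each option has a real cost and a column with entries in $[0,1]$, at most $d$ of them nonzero. In polynomial time, we can choose one option per item so that the total cost is at most its expectation and every row sum is within $2d$ of its expectation.*

*Proof.* Suppose that $F>0$ of the probabilities are fractional. At most $F/2$ items have a fractional probability. Fewer than $F/2$ rows have more than $2d$ nonzero entries in the fractional columns.

Keep the integral probabilities fixed, preserve these item sums and these rows, and move to a vertex of minimum cost. There are fewer than $F$ equations, so another probability becomes integral. Repeat until none is fractional. A row can change only once it has at most $2d$ nonzero entries in fractional columns, so it changes by at most $2d$ in total. ∎

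### A.2 Proof of Lemma 3

Call a job of class $r$ *small* if $p_j\le\sigma T_r$. List the small jobs of each class in Smith's order, and cut the list into consecutive blocks. Each block has size in $(\sigma T_r,2\sigma T_r]$, except that the last may be smaller.

Replace each block $B$ by one job whose size $p_B$ and weight $w_B$ are the sums over $B$. Its ratio is an average of the ratios in $B$, so it stays in class $r$, and the blocks remain in Smith's order. Let $I'$ be the new instance.

Expanding the blocks turns any schedule for $I'$ into a schedule for $I$ that is cheaper by exactly
$$\Delta=\sum_B\big(w_Bp_B-\operatorname{cost}(B)\big).$$
By Lemma 1, $0\le\Delta\le32\sigma mU=O(\mathrm{OPT}(I))$. Put $\ell=\log(m/\sigma)$. By Lemma 1(c), it suffices to prove that
$$\mathrm{OPT}(I')-\Delta\le\mathrm{OPT}(I)+O(\sigma+m\sigma^2\ell^4)\,U. \tag{8}$$

The function $\sum_{j\in B}v_j$ is bounded by $p_B$ and has integral $w_B$. Its squared norm is thus at most $w_Bp_B=\|v_B\|^2$. Consider an assignment for $I'$, and let $y_i$ be the sum of the functions on machine $i$. By (7), its cost minus $\Delta$ is at most
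$$\frac12\sum_i\|y_i\|^2+\frac12\sum_{j\in I}\|v_j\|^2 .$$
Let $x_i$ be the corresponding sums for an optimal schedule of $I$. It remains to find an assignment for which $\sum_i\|y_i\|^2$ exceeds $\sum_i\|x_i\|^2$ by at most the error term in (8).

*A fractional assignment.* Keep the other jobs on their machines. Give machine $i$ the fraction $z_{Bi}$ of block $B$ that it processes in the optimal schedule, measured by size. Let $\tilde x_i$ be the resulting sums.

Let $J_B$ be the interval spanned by the ratios in $B$. These intervals have disjoint interiors, and for class $r$ they lie in $[\lambda_r,16\lambda_r)$. Outside these intervals, $\tilde x_i=x_i$. In the interior of $J_B$, we have $|\tilde x_i-x_i|\le z_{Bi}p_B\le2\sigma z_{Bi}T_r$.

If $z_{Bi}>0$, then machine $i$ holds a small job of class $r$. By Lemma 2(a), its load in the classes up to $r$ is at most $(18+1+48)T_r$. So $x_i\le67T_r$ on $J_B$. Since $\sum_iz_{Bi}=1$, we obtain
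$$\sum_i\big(\|\tilde x_i\|^2-\|x_i\|^2\big)\le O(\sigma)\sum_r\lambda_rT_r^2=O(\sigma U).$$

*Rounding.* Apply Lemma 10 with the blocks as items and the machines as options. Option $(B,i)$ has cost $\langle\tilde x_i,v_B\rangle$. There is one row for each machine, each class $r$ and each dyadic interval in the list of blocks of that class. Option $(B,i)$ has entry $p_B/(2\sigma T_r)$ in those rows of machine $i$ whose interval contains $B$. Each column has $O(\ell)$ nonzero entries.

The resulting integral assignment satisfies $\sum_i\langle\tilde x_i,y_i-\tilde x_i\rangle\le0$. A prefix of a list is a union of $O(\ell)$ dyadic intervals. Hence, on each machine, the load from any prefix of the class-$r$ blocks changes by $O(\ell^2\sigma T_r)$.

By Lemma 1(a), $|y_i-\tilde x_i|=O(\ell^2\sigma T_r)$ on $[\lambda_r,16\lambda_r)$. The bound for $r=R$ also holds on $[0,\lambda_R)$. Therefore
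$$\sum_i\big(\|y_i\|^2-\|\tilde x_i\|^2\big)\le\sum_i\|y_i-\tilde x_i\|^2=O(m\ell^4\sigma^2U).$$
This proves (8). ∎

### A.3 Algorithm 1

This is Sahni's dynamic program [15], with rounding adapted to the classes. Apply Lemma 3 with $\sigma=\epsilon/m$, which loses a factor $1+O(\epsilon)$. Each class then has at most $N_1=m^2/\epsilon+1$ jobs.

Process the jobs in Smith's order, using a vector of $m$ rounded loads as the state. To place a job $j$ of class $r$ on machine $i$, add $p_j$ to entry $i$. Then round all entries up to multiples of $\epsilon T_r/N_1$, and pay $w_j$ times entry $i$.

By Lemma 1(a), an entry exceeds the true load by at most $2\epsilon T_r$. For every assignment, the total payment is therefore at least its cost, and it exceeds that cost by at most $32\epsilon mU=O(\epsilon\,\mathrm{OPT})$. Entries are at most $3mT_r$, so each step has $(m/\epsilon)^{O(m)}$ states. The algorithm returns an assignment of minimum payment. ∎

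### A.4 Algorithm 3

Form a time grid consisting of $0$ and the powers $(1+\epsilon/n)^a$ for $a=0,1,\dots$, up to the first that exceeds $3\sum_jp_j$. It has polynomially many cells. The dyadic intervals of cells form $\ell=O(\log(|I|/\epsilon))$ levels.

An option for job $j$ is an interval $[S,C)$ between grid points with $C-S\ge p_j$, and it costs $w_jC$. Solve the linear program that assigns each job fractionally to its options, at minimum cost, so that every cell is covered at most $m$ times.

Its value is at most $e^\epsilon\,\mathrm{OPT}$. Indeed, on each machine of an optimal schedule, round each completion time up to the grid and start the next job there. This multiplies each completion time by at most $(1+\epsilon/n)^n$.

Write each option as a disjoint union of at most $2\ell$ dyadic intervals, and apply Lemma 10 with one row for each dyadic interval. Every cell lies in $\ell$ dyadic intervals. The chosen options thus cover each cell at most $m+q$ times, where $q=4\ell^2$. Coloring the resulting interval graph gives a schedule on $m+q$ machines of cost at most $e^\epsilon\,\mathrm{OPT}$.

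For a suitable constant $C$ in Theorem 1, we have $m\ge q/\epsilon$. The $2q$ cheapest machines then carry at most a $2\epsilon$ fraction of the cost. Merge them in pairs. By (7),
$$\operatorname{cost}(J\cup J')\le2\operatorname{cost}(J)+2\operatorname{cost}(J')$$
for disjoint sets $J$ and $J'$. We obtain a schedule on $m$ machines of cost at most $(1+2\epsilon)e^\epsilon\,\mathrm{OPT}$. This completes the proof of Theorem 1. ∎

## B Conclusion

Under SH, the optimal dependence on $\epsilon$ of an approximation scheme for $P||\sum_jw_jC_j$ is $2^{(1/\epsilon)^{1/2+o(1)}}$. We have not tried to optimize the logarithmic factors.

Two questions remain open. With release dates, we do not know whether the exponent $1$ in Theorem 2(b) can be attained. For weighted completion time on related machines, the exchange in Lemma 2(b) applies only between machines of equal speed, and we do not know whether a subexponential scheme exists.
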